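\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{ther}{Theorem}[section]
\newtheorem{prob}{Problem}
\newtheorem{exa}{Example}
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\title{Invariants of direct sums of representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Generators and relations for the invariants of several matrices were found
in characteristic zero by Procesi and Razmyslov \cite{pro, raz}. The
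description of the generators was extended to quivers in \cite{lp}, to
positive characteristic in \cite{don1, don2}, and to mixed and supermixed
representations of quivers by Zubkov \cite{zub}. The proofs in
\cite{don1, zub} compare different dimensions by adding a zero summand to a
representation. This gives epimorphisms between invariant algebras. If one
adds an arbitrary summand, the epimorphisms are replaced by finite
homomorphisms. These homomorphisms are the subject of the present article.

Let $K$ be an algebraically closed field of characteristic $p\geq 0$. Let $Q$
be a finite quiver with vertex set $V$. An arrow $\alpha$ goes from
$i(\alpha)$ to $t(\alpha)$. For a dimension vector $\bd=(d_i)_{i\in V}$ the
group $GL(\bd)=\prod_i GL(d_i)$ acts on the space
$$R(Q,\bd)=\prod_{\alpha}\Hom(K^{d_{i(\alpha)}},K^{d_{t(\alpha)}}).$$
Put $J(Q,\bd)=K[R(Q,\bd)]^{GL(\bd)}$. Restriction to block diagonal
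representations defines a homomorphism of graded algebras
$$\Delta: J(Q,\ba+\bb)\longrightarrow J(Q,\ba)\otimes J(Q,\bb).$$
We define the {\it coinvariant algebra} by
$$C(Q;\ba,\bb)=\bigl(J(Q,\ba)\otimes J(Q,\bb)\bigr)\big/
\bigl(\Delta(J(Q,\ba+\bb)_+)\bigr),$$
where $+$ marks the part of positive degree. Its spectrum is the
scheme-theoretic fibre of the direct sum map over the origin. A homogeneous
basis of it lifts to a minimal generating set of $J(Q,\ba)\otimes J(Q,\bb)$
as a $J(Q,\ba+\bb)$-module. If $Q$ has one vertex and $m$ loops, we write
$J_m(d)$ and $C_m(a,b)$.

\begin{exa}
Let $m=1$. Then $J_1(d)$ is the algebra of symmetric polynomials in $d$
variables, and $J_1(a)\otimes J_1(b)$ is free over $J_1(a+b)$. By Borel's
theorem \cite{bor}, $C_1(a,b)$ is the cohomology algebra of the Grassmannian
of $a$-planes in $\mathbb C^{a+b}$ with coefficients in $K$, with the degrees
halved. It has a basis indexed by the Young diagrams with at most $a$ rows and
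at most $b$ columns. Its top degree is $ab$.
\end{exa}

For $m\geq 2$ the direct sum map is not dominant, so that
$J_m(a)\otimes J_m(b)$ is a torsion module over $J_m(a+b)$. Minimal generating
sets of these algebras themselves are known only in small dimensions. We
consider the following question.

\begin{prob}
Describe the algebra $C(Q;\ba,\bb)$. In which degrees is
$J(Q,\ba)\otimes J(Q,\bb)$ generated as a module over $J(Q,\ba+\bb)$?
\end{prob}

It turns out that this question has an exact answer in all dimensions. Write
$\lambda\subseteq a\times b$ if the diagram $\lambda$ has at most $a$ rows and
at most $b$ columns. Denote by $S^{\lambda}$ the Specht module of the
symmetric group $S_{|\lambda|}$.

\begin{teo}
\begin{enumerate}
\item Suppose that $p=0$ or $p>a_i+b_i$ for all $i$. Then $C(Q;\ba,\bb)$
vanishes in all degrees greater than $h=\sum_i a_ib_i$. If $Q$ has a loop at
every vertex, the component of degree $h$ is not zero.
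\item If $p=0$ and $W=K^m$, the component of degree $r$ of $C_m(a,b)$ is
isomorphic, as a $GL(W)$-module, to
$$\bigoplus_{\lambda\subseteq a\times b,\ |\lambda|=r}
\bigl(\End(S^{\lambda})\otimes W^{\otimes r}\bigr)^{S_r}.$$
\item If $a,b\geq 1$ and $0<p\leq a+b$, then $C_m(a,b)$ is not zero in degree
$m$, for every $m$.
\end{enumerate}
\end{teo}

Thus the top degree in Borel's theorem does not change when one matrix is
replaced by any number of matrices. This holds precisely when $p=0$ or
$p>a+b$; in the other characteristics the top degree is unbounded.
Proposition 3.1 gives the analogue of the second statement for every quiver,
and Proposition 3.2 gives the multiplication in $C_m(a,b)$. For an arbitrary
number of summands the sharp bound is $\dim G/P$, where $P$ is the
corresponding parabolic subgroup of $G=GL(\bd)$ (Corollary 3.1).

Next, let $(S,G)$ be a supermixed representation space in the sense of
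\cite{zub}. The group $G=\prod_u G_u$ is a product of general linear,
orthogonal and symplectic groups, and $p\neq 2$ if an orthogonal factor is
present. Decompose the natural module of each $G_u$ into summands of
dimensions $a_u$ and $b_u$. If $G_u$ preserves a form, the two summands must
be orthogonal to each other. We obtain two smaller spaces $(S',G')$ and
$(S'',G'')$ of the same type, and an embedding $S'\times S''\subseteq S$.

\begin{teo}
Suppose that $p=0$ or $p>a_u+b_u$ for all $u$. Then the $K[S]^G$-module
$K[S']^{G'}\otimes K[S'']^{G''}$ is generated in degrees at most
$\sum_u\epsilon_ua_ub_u$. Here $\epsilon_u=2$ for a general linear factor and
$\epsilon_u=1$ for an orthogonal or symplectic factor.
\end{teo}

Theorem 1 also controls the other fibres of the direct sum map, and one may
impose any relations on the arrows. Let $A$ be a finitely generated unital
$K$-algebra. Denote by $X_n(A)$ the categorical quotient by $GL(n)$ of the
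scheme of its $n$-dimensional representations. The closed points of $X_n(A)$
are the classes of semisimple modules.

\begin{teo}
Let $p=0$, and let $M,N$ be semisimple $A$-modules of dimensions $a,b\geq 1$.
Consider the scheme-theoretic fibre of the map
$X_a(A)\times X_b(A)\rightarrow X_{a+b}(A)$ over $M\oplus N$. The maximal
ideal $\mathfrak m$ of its local ring at $(M,N)$ satisfies
$$\mathfrak m^{h+1}=0,\qquad h=\dim\Hom_A(M,N).$$
For $A=K[x]$ one has $\mathfrak m^h\neq 0$.
\end{teo}

Finally, we turn to nil algebras in characteristic zero. Let $d(n)$ be the
least number such that the identity $x^n=0$ implies $x_1\cdots x_{d(n)}=0$ in
associative algebras. It is also the least number such that all algebras
$J_m(n)$ are generated in degrees at most $d(n)$ \cite{pro, df}. Kuzmin
\cite{kuz} proved that $d(n)\geq n(n+1)/2$ and conjectured that equality
holds. This is known for $n\leq 4$ \cite{vl}. Razmyslov \cite{raz} proved that
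$d(n)\leq n^2$, and Goel \cite{goel} recently lowered this to $n^2-2$ for
$n\geq 3$. By a theorem of Procesi \cite{pro2}, the algebras satisfying $x^n=0$
are exactly the algebras of $n\times n$ matrices over commutative $K$-algebras
on which the trace vanishes. We obtain Kuzmin's bound for block triangular
matrices with small blocks.

The general case is related to the symplectic analogue of Theorem 1. Embed
$\mathfrak{gl}(n)$ in $\mathfrak{sp}(2n)$ by $x\mapsto\diag(x,-x^t)$. Let
$z(n)$ be the least number such that, for all $m$, the algebra $J_m(n)$ is
generated as a module over $K[\mathfrak{sp}(2n)^m]^{Sp(2n)}$ in degrees at most
$z(n)$. In this case $G/P$ is the Lagrangian Grassmannian, whose dimension is
$n(n+1)/2$.

\begin{teo}
Let $p=0$.
\begin{enumerate}
\item Let $\mathcal A$ be a non-unital algebra of block upper triangular
$n\times n$ matrices over a commutative $K$-algebra, with diagonal blocks of
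sizes $n_1,\ldots,n_s$. If $\tr x=0$ for all $x\in\mathcal A$, then
$$\mathcal A^L=0,\qquad L=\sum_{k<l}n_kn_l+\sum_kd(n_k).$$
If all $n_k\leq 4$, then $L=n(n+1)/2$, and this value is best possible. In
general $L\leq n(n+\max_k n_k)/2$.
\item We have $n(n+1)/2\leq z(n)\leq n^2$ and $d(n)\leq z(n)+1$.
\end{enumerate}
\end{teo}

In particular, the bound $\dim G/P$ for the Lagrangian Grassmannian would give
Kuzmin's conjecture with an error of at most one. We have not been able to
prove this bound. Kuzmin's conjecture is not settled here, and the general
upper bound for $d(n)$ is not improved. The bound $\dim G/P$ is not a formal
property of reductive groups: it fails for $SO(2n)$ whenever $n\geq 4$ is even
(Remark 6.1).

Our main tool is the twist by the sign character, which Razmyslov \cite{raz}
introduced to prove $d(n)\leq n^2$; see also \cite{df, goel}. The resulting
rectangle argument appears again in Kimura's theory of finite dimensional
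objects \cite{kim}. In Razmyslov's setting the rectangle gives only an
estimate. The new observation is that on the fibre of the direct sum map the
twist is exact: the second summand imposes the twisted Cayley--Hamilton
identities on the first one, and there are no other relations. For several
diagonal matrices the coinvariant algebra of the symmetric group was studied
by Bergeron \cite{ber}, and in that commutative setting the top degree
$n(n-1)/2$ is known.

\section{Preliminaries}

\subsection{Generators}

Denote by $Y(\alpha)$ the generic matrix of an arrow $\alpha$, by $Y(w)$ the
product of these matrices along a path $w$, and by $\sigma_j$ the $j$-th
coefficient of the characteristic polynomial. All paths have positive length.

\begin{ther}[\cite{lp, don2, zub, lop}]
The algebra $J(Q,\bd)$ is generated by the elements $\sigma_j(Y(w))$, where
$w$ is a closed path. The invariants of a supermixed representation space are
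generated by the coefficients $\sigma_j$ of closed products of the generic
matrices and their adjoints. Here the natural module of each orthogonal or
symplectic factor is identified with its dual by means of the invariant form.
\end{ther}

If $p=0$ or $p$ exceeds the sizes of all the matrices, Newton's formulas show
that the traces alone generate these algebras.

Let $P(Q)$ be the polynomial algebra in symbols $T(w)$, one for each closed
path $w$ up to rotation. It is graded by the numbers of occurrences of the
arrows. Define
$$\pi_{\bd}:P(Q)\rightarrow J(Q,\bd),\qquad T(w)\mapsto\tr Y(w),$$
and denote the kernel of $\pi_{\bd}$ by $I_{\bd}$.

\subsection{Multilinear invariants and Schur duality}

Let $E$ be a set of arrows of $Q$. Put
$$E_i=\{e\in E\mid t(e)=i\},\qquad S_E=\prod_{i\in V}S(E_i),$$
where $S(E_i)$ is the group of permutations of $E_i$. Let $\Sigma(E)$ be the
set of permutations $\sigma$ of $E$ such that $i(\sigma(e))=t(e)$ for all $e$.
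It is either empty or a single coset $\sigma_0S_E$. Every cycle of a
permutation $\sigma\in\Sigma(E)$ is a closed path. Let $T_{\sigma}$ be the
product of the symbols $T(w)$ over these cycles. The map
$\sigma\mapsto T_{\sigma}$ identifies $K[\Sigma(E)]$ with the component of
$P(Q)$ which has degree one in the arrows of $E$ and degree zero in the other
arrows. We call it the {\it $E$-component}, and use the same term for the
other multigraded algebras.

For $k\geq 0$ let $\mathfrak A_k$ and $\mathfrak S_k$ be the two-sided ideals
of $K[S_r]$ generated by
$$\sum_{\tau\in S_{k+1}}\sgn(\tau)\tau\qquad\mbox{and}\qquad
\sum_{\tau\in S_{k+1}}\tau$$
respectively. Both ideals are zero if $r\leq k$. Let $\mathfrak A_{\bd}$ be the
ideal of $K[S_E]$ generated by the ideals
$\mathfrak A_{d_i}\subseteq K[S(E_i)]$, $i\in V$. Define $\mathfrak S_{\bd}$
similarly. The characteristic free Schur duality of De Concini and Procesi,
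applied at each vertex, gives the following result.

\begin{ther}[\cite{dp}; see also \cite{zub}, Sections 1.6 and 2]
In every characteristic the map $\pi_{\bd}$ is surjective on the
$E$-components, and the $E$-component of $I_{\bd}$ is
$K[\Sigma(E)]\,\mathfrak A_{\bd}$.
\end{ther}

\subsection{Specializations}

Fix a multidegree $\bar r=(r_{\alpha})$. Replace each arrow $\alpha$ by
$r_{\alpha}$ parallel copies of it. Denote the resulting quiver by $\hat Q$ and
the set of all its arrows by $E$. The group
$S_{\bar r}=\prod_{\alpha}S_{r_{\alpha}}$ permutes the copies, and it acts on
$\Sigma(E)$ by conjugation.

Replacing every copy of $\alpha$ by $\alpha$ defines homomorphisms
$P(\hat Q)\rightarrow P(Q)$ and $J(\hat Q,\bd)\rightarrow J(Q,\bd)$. They commute
with $\pi_{\bd}$ and $\Delta$. The $E$-component of $P(\hat Q)$ is mapped onto the
$\bar r$-component of $P(Q)$. If $p=0$, the usual polarization and restitution
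identify the $\bar r$-component of each of $P(Q)$, $J(Q,\bd)$ and $C(Q;\ba,\bb)$
with the $S_{\bar r}$-invariants in the $E$-component of the corresponding
algebra for $\hat Q$.

\section{Auxiliary computations}

\subsection{Changing the sign of the trace}

Let $\omega$ be the automorphism of $P(Q)$ given by $T(w)\mapsto -T(w)$.

\begin{lm}
The rule $u\mapsto\pi_{\ba}(u)\otimes 1$ induces a homomorphism
$$P(Q)/(I_{\ba}+\omega(I_{\bb}))\longrightarrow C(Q;\ba,\bb).$$
It is bijective on all $E$-components. If $p=0$ or $p>a_i+b_i$ for all $i$, it
is an isomorphism.
\end{lm}

Proof. Write $P=P(Q)$. Let $H$ be the ideal of $P\otimes P$ generated by the
elements $T(w)\otimes 1+1\otimes T(w)$. It is the kernel of the epimorphism
$$P\otimes P\rightarrow P,\qquad u\otimes v\mapsto u\,\omega(v).$$
Consequently,
\begin{equation}
(P\otimes P)/(H+I_{\ba}\otimes P+P\otimes I_{\bb})\cong
P/(I_{\ba}+\omega(I_{\bb})).
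\end{equation}
The trace is additive on direct sums. Hence $\pi_{\ba}\otimes\pi_{\bb}$ takes the
generators of $H$ to the elements $\Delta(\tr Y(w))$, and it induces a
homomorphism from the left side of (1) to $C(Q;\ba,\bb)$.

This homomorphism is bijective in a given multidegree as soon as $\pi_{\ba}$,
$\pi_{\bb}$ and $\pi_{\ba+\bb}$ are surjective in that multidegree and in all
smaller ones. Indeed, in these multidegrees the first two maps identify
$P/I_{\ba}\otimes P/I_{\bb}$ with $J(Q,\ba)\otimes J(Q,\bb)$. The surjectivity of the
third map shows that the image of $H$ is the ideal generated by
$\Delta(J(Q,\ba+\bb)_+)$. The required surjectivity follows from Theorem 1.2 for
the $E$-components. Under the assumption on $p$ it follows from Theorem 1.1 for
all components. This proves the lemma.

\begin{pr}
In every characteristic the $E$-component of $C(Q;\ba,\bb)$ is isomorphic to
$$K[\Sigma(E)]\big/K[\Sigma(E)](\mathfrak A_{\ba}+\mathfrak S_{\bb}).$$
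\end{pr}

Proof. If $\sigma\in\Sigma(E)$ has $c(\sigma)$ cycles, including the cycles of
length one, then
$$\omega(T_{\sigma})=(-1)^{c(\sigma)}T_{\sigma}=(-1)^{|E|}\sgn(\sigma)T_{\sigma}.$$
Therefore $\omega$ maps $K[\Sigma(E)]\,\mathfrak A_{\bb}$ onto
$K[\Sigma(E)]\,\mathfrak S_{\bb}$. Now apply Lemma 2.1 and Theorem 1.2.

\subsection{A quotient of the group algebra}

Put $Z_r(a,b)=K[S_r]/(\mathfrak A_a+\mathfrak S_b)$. If $\Sigma(E)$ is not empty,
the space in Proposition 2.1 is a free right module of rank one over
$\bigotimes_iZ_{|E_i|}(a_i,b_i)$.

\begin{lm}
If $p=0$ or $p>a+b$, then
$$Z_r(a,b)\cong\bigoplus_{\lambda\subseteq a\times b,\ |\lambda|=r}\End(S^{\lambda}).$$
In particular, $Z_r(a,b)=0$ for $r>ab$.
\end{lm}

Proof. The case $ab=0$ is obvious, so let $a,b\geq 1$. Suppose that $p=0$. By
the branching rule, $\mathfrak A_a$ annihilates $S^{\lambda}$ exactly when $\lambda$
has at most $a$ rows. In the same way $\mathfrak S_b$ annihilates $S^{\lambda}$
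exactly when $\lambda$ has at most $b$ columns. This gives the assertion.

Suppose that $p>a+b$. We use two standard facts \cite{jk, jam}. If all hook
lengths of $\lambda$ are less than $p$, then $S^{\lambda}$ is simple and projective,
and distinct diagrams of this kind give non-isomorphic modules. The module
induced from $S^{\mu}$ to the next symmetric group has a filtration by the
modules $S^{\lambda}$, where $\lambda$ is obtained from $\mu$ by adding a cell.

Since $a+1$ and $b+1$ are less than $p$, the generators of $\mathfrak A_a$ and
$\mathfrak S_b$ are unit multiples of idempotents defined over $\mathbb Z_{(p)}$.
Their ranks on a Specht module are thus the same as in characteristic zero.
So $S^{\lambda}$ is a $Z_r(a,b)$-module exactly when $\lambda\subseteq a\times b$. Such a
module is simple and projective over $K[S_r]$.

We show by induction on $r$ that $Z_r(a,b)$ has no other simple modules. This is
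clear for $r=0$. Let $r\geq 1$ and let $U$ be a simple $Z_r(a,b)$-module. Its
restriction to $S_{r-1}$ is a $Z_{r-1}(a,b)$-module, so it contains some $S^{\mu}$
with $\mu\subseteq a\times b$. Hence $U$ is a quotient of the module induced from
$S^{\mu}$. Any diagram obtained from $\mu$ by adding a cell has all hook lengths at
most $a+b<p$. Thus all factors of the above filtration are simple, and $U$ is
one of them. As we have seen, its diagram must lie in $a\times b$.

All simple $Z_r(a,b)$-modules are therefore projective. So this algebra is
semisimple and has the stated decomposition. This proves the lemma.

\begin{lm}
If $a,b\geq 1$ and $0<p\leq a+b$, then $Z_r(a,b)\neq 0$ for every $r$.
\end{lm}

Proof. Choose $1\leq a'\leq a$ and $1\leq b'\leq b$ with $a'+b'=p$. Define a linear
function $\chi$ on $K[S_r]$ by $\chi(\sigma)=(a')^{c(\sigma)}$. It is not zero, because
$a'\neq 0$ in $K$. It is the character of $(K^{a'})^{\otimes r}$, so it vanishes on
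$\mathfrak A_a$. Since $a'=-b'$ in $K$, we also have
$$\chi(\sigma)=(-1)^r\sgn(\sigma)(b')^{c(\sigma)}.$$
Up to the factor $(-1)^r$, this is the character of $(K^{b'})^{\otimes r}\otimes\sgn$.
Hence $\chi$ vanishes on $\mathfrak S_b$ as well. This proves the lemma.

\section{Proof of Theorem 1}

\subsection{The top degree}

Suppose that $p=0$ or $p>a_i+b_i$ for all $i$. Take a multidegree $\bar r$ of total
degree greater than $h$, and construct $\hat Q$ and $E$ as in Subsection 1.3. By
Lemma 2.1 the $\bar r$-component of $C(Q;\ba,\bb)$ is an image of the
$\bar r$-component of $P(Q)$. Hence it is an image of the $E$-component of
$C(\hat Q;\ba,\bb)$. Since $\sum_i|E_i|>\sum_ia_ib_i$, there is a vertex with
$|E_i|>a_ib_i$. By Proposition 2.1 and Lemma 2.2 this $E$-component is zero.

Now let $Q$ have a loop at every vertex. Keep one loop at each vertex and set
the other generic matrices equal to zero. This defines an epimorphism
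$$C(Q;\ba,\bb)\longrightarrow\bigotimes_{i\in V}C_1(a_i,b_i).$$
By Example 1 the algebra on the right is not zero in degree $h$. The first
statement of Theorem 1 is proved.

For the quiver with $m$ loops, take for $E$ the set of all loops. By
Proposition 2.1 the $E$-component of $C_m(a,b)$ is $Z_m(a,b)$. So the third
statement follows from Lemma 2.3.

\begin{cor}
Let $\bd=\bd^1+\cdots+\bd^s$, and suppose that $p=0$ or $p>d_i$ for all $i$. The
$J(Q,\bd)$-module $\bigotimes_kJ(Q,\bd^k)$ is generated in degrees at most
$$\sum_{i\in V}\ \sum_{k<l}d_i^k\,d_i^l.$$
The bound is attained if $Q$ has a loop at every vertex.
\end{cor}

Proof. Split off the summands one at a time. In a tower of finite extensions
the products of module generators are module generators, so the bounds of
Theorem 1 add up. For sharpness keep one loop at each vertex, as above. One
obtains the cohomology algebra of a product of partial flag varieties
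\cite{bor}, whose dimension is the displayed number.

\subsection{The structure of the coinvariant algebra}

In this subsection $p=0$. Given $\bar r$, let $e_{\ba,\bb}\in K[S_E]$ be the sum of
the primitive central idempotents of the modules $\bigotimes_iS^{\lambda^i}$ with
$\lambda^i\subseteq a_i\times b_i$ and $|\lambda^i|=|E_i|$.

\begin{pr}
The $\bar r$-component of $C(Q;\ba,\bb)$ is isomorphic to
$$\bigl(K[\Sigma(E)]\,e_{\ba,\bb}\bigr)^{S_{\bar r}}.$$
If $\sum_{\sigma}c_{\sigma}\sigma$ runs over bases of these spaces for all $\bar r$, the
specializations of the elements $\sum_{\sigma}c_{\sigma}\pi_{\ba}(T_{\sigma})\otimes 1$ form a
minimal generating set of $J(Q,\ba)\otimes J(Q,\bb)$ over $J(Q,\ba+\bb)$.
\end{pr}

Proof. By Lemma 2.2 the ideal $\mathfrak A_{\ba}+\mathfrak S_{\bb}$ is generated by
$1-e_{\ba,\bb}$. The first assertion follows from Proposition 2.1 by taking
$S_{\bar r}$-invariants. The second one is the graded Nakayama lemma.

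For the quiver with $m$ loops we have $\Sigma(E)=S_E=S_r$. Summing Proposition 3.1
over all multidegrees of total degree $r$, we obtain
$$C_m(a,b)_r\cong\bigl(Z_r(a,b)\otimes W^{\otimes r}\bigr)^{S_r},$$
where $S_r$ acts on $Z_r(a,b)$ by conjugation. The isomorphism is given by
substituting linear combinations of the generic matrices into multilinear
invariants, so it commutes with $GL(W)$. Together with Lemma 2.2 this gives the
second statement. Theorem 1 is proved.

\begin{rem}
The Hilbert series of $C_m(a,b)$ is therefore
$$\sum_{\lambda\subseteq a\times b}(s_{\lambda}*s_{\lambda})(t_1,\ldots,t_m),$$
where $*$ is the Kronecker product of Schur functions. For example, the
homogeneous components of $C_2(2,2)$ have dimensions $1,2,6,6,6$. By the
Robinson--Schensted correspondence, the dimension of the multilinear component
of $C_m(a,b)$ is the number of permutations of $m$ letters with no decreasing
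subsequence of length $a+1$ and no increasing subsequence of length $b+1$.
\end{rem}

The multiplication can be described by an exterior algebra. Let $\theta$ be a
$b\times a$ matrix and let $\beta_1,\ldots,\beta_m$ be $a\times b$ matrices. Let $\Lambda$ be the
exterior algebra freely generated by the entries of these matrices. The group
$GL(a)\times GL(b)$ acts on $\Lambda$ in the natural way. For $m=1$ the next statement is
the classical description of the cohomology of a Grassmannian by invariant
differential forms (see \cite{kos}).

\begin{pr}
There is an isomorphism of algebras, which doubles the degrees,
$$C_m(a,b)\cong\Lambda^{GL(a)\times GL(b)}.$$
\end{pr}

Proof. The matrices $x_j=\beta_j\theta$ and $y_j=\theta\beta_j$ have entries in the even part
of $\Lambda$, which is commutative. Moving one odd factor around the trace gives
$$\tr(y_{j_1}\cdots y_{j_k})=-\tr(x_{j_1}\cdots x_{j_k}).$$
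So evaluation at $(x_1,\ldots,x_m)$ and $(y_1,\ldots,y_m)$ defines a homomorphism
$C_m(a,b)\rightarrow\Lambda^{GL(a)\times GL(b)}$. Every invariant of $\Lambda$ comes from an
invariant of the tensor algebra. By Theorem 1.2 it is a polynomial in the
traces displayed above. Hence the homomorphism is surjective.

It remains to compare the dimensions. Put $U=K^a$ and $U'=K^b$. By the Cauchy
formula,
$$\Lambda^r(U^*\otimes U')=\bigoplus_{\lambda\subseteq a\times b,\ |\lambda|=r}
\mathbb S_{\lambda}(U^*)\otimes\mathbb S_{\lambda'}(U'),$$
where $\mathbb S_{\lambda}$ is the Schur functor and $\lambda'$ is the conjugate diagram. By
Schur duality, the multiplicity space of
$\mathbb S_{\lambda}(U)\otimes\mathbb S_{\lambda'}(U'^*)$ in $\Lambda^r(U\otimes U'^*\otimes W)$ is
$$\bigl(S^{\lambda}\otimes S^{\lambda'}\otimes\sgn\otimes W^{\otimes r}\bigr)^{S_r}\cong
\bigl(\End(S^{\lambda})\otimes W^{\otimes r}\bigr)^{S_r}.$$
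By Theorem 1 the two algebras have the same dimension in the corresponding
degrees. This proves the proposition.

\section{Proof of Theorem 2}

We attach an ordinary quiver $Q^{\sharp}$ to $(S,G)$. It is a version of the
doubled quiver of \cite{zub}. Each general linear factor gives two vertices,
for the natural module and for its dual. Each orthogonal or symplectic factor
gives one vertex. Each arrow of the original quiver gives two arrows, for the
corresponding linear map and for its adjoint. Define $\ba^{\sharp}$ and $\bb^{\sharp}$ by
placing $a_u$ and $b_u$ at the vertices which come from $G_u$.

Adding the adjoint maps to a point of $S$ defines a linear map
$S\rightarrow R(Q^{\sharp},\ba^{\sharp}+\bb^{\sharp})$. There are similar maps for $S'$ and $S''$.
The chosen decompositions are orthogonal, so the adjoint of a block diagonal
map is the direct sum of the adjoints of its blocks. We obtain a commutative
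diagram of graded algebras
$$\begin{array}{ccc}
J(Q^{\sharp},\ba^{\sharp}+\bb^{\sharp})&\longrightarrow&
J(Q^{\sharp},\ba^{\sharp})\otimes J(Q^{\sharp},\bb^{\sharp})\\
\downarrow&&\downarrow\\
K[S]^G&\longrightarrow&K[S']^{G'}\otimes K[S'']^{G''}.
\end{array}$$
The vertical arrows are surjective by Theorem 1.1. Hence module generators for
the upper row are mapped to module generators for the lower row. By Theorem 1
they can be chosen of degree at most $\sum_u\epsilon_ua_ub_u$. Theorem 2 is proved.

\begin{rem}
The coefficients $\epsilon_u$ of the general linear and orthogonal factors cannot be
lowered. Let $O(n)$ act on one matrix by conjugation, and restrict the
invariants to matrices which are diagonal in an orthonormal basis. This maps
the coinvariant algebra onto $C_1(a,b)$. Next, let $GL(U)$ act on
$\Hom(U,U^*)\times\Hom(U^*,U)$, and restrict the invariants to pairs
$(\diag(y_k),\diag(y'_k))$. One obtains exactly the symmetric polynomials in the
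products $y_ky'_k$. This maps the coinvariant algebra onto $C_1(a,b)$ with the
degrees doubled.
\end{rem}

\section{Proof of Theorem 3}

We reduce the statement to Theorem 1 by lifting idempotents. Let $T$ be a
linear function on an algebra, with values in a commutative algebra, such that
$T(xy)=T(yx)$. Put
$$F_k(T)(x_1,\ldots,x_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\,T_{\sigma}(x_1,\ldots,x_k),$$
where $T_{\sigma}$ is the product of the values of $T$ on the cycles of $\sigma$. The trace
of $n\times n$ matrices satisfies $F_{n+1}=0$. For an idempotent $e$ we have
\begin{equation}
F_k(T)(e,\ldots,e)=T(e)(T(e)-1)\cdots(T(e)-k+1).
\end{equation}

Let $B$ be the quotient of the local ring of the fibre by $\mathfrak m^{h+2}$. We
denote the maximal ideal of $B$ by $\mathfrak m$ again. By Nakayama's lemma it is
enough to prove that $\mathfrak m^{h+1}=0$ in $B$.

Since $p=0$, the coordinate algebra of $X_n(A)$ is a quotient of some $J_m(n)$, so
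it is generated by traces. The traces on the two factors give functions
$T_1,T_2:A\rightarrow B$ whose values generate $B$. They satisfy
$$F_{a+1}(T_1)=0,\qquad F_{b+1}(T_2)=0,\qquad T_1+T_2=\tr_M+\tr_N.$$
Modulo $\mathfrak m$ they are equal to $\tr_M$ and $\tr_N$. Let $I$ be the annihilator
of $M\oplus N$. Then $T_1(I)\subseteq\mathfrak m$, and $T_2=-T_1$ on $I$.

\begin{lm}
The functions $T_1$ and $T_2$ vanish on some power of $I$.
\end{lm}

Proof. Extend $T_1$ to $B\otimes A$ by $B$-linearity. The elements $u$ such that
$T_1(uv)=0$ for all $v$ form a two-sided ideal $\mathfrak k$ of $B\otimes A$. Take $x\in I$.
By the Cayley--Hamilton theorem, $\mathfrak k$ contains an element
$x^a+c_1x^{a-1}+\cdots+c_a$. Here the $c_j$ are polynomials without constant terms
in $T_1(x),\ldots,T_1(x^a)$, so they belong to $\mathfrak m$. It follows that
$x^{a(h+2)}\in\mathfrak k$. By the Nagata--Higman theorem the algebra
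$I/(I\cap\mathfrak k)$ is nilpotent. This proves the assertion for $T_1$, and hence
for $T_2$.

Replacing $A$ by a quotient, we may now assume that $I$ is nilpotent. The algebra
$A/I$ is a product of matrix algebras, one for each simple constituent $L_i$ of
$M\oplus N$. Lift their matrix units to a system of matrix units $e^{(i)}_{jk}$ in $A$.
Put $e_i=e^{(i)}_{11}$. Let $a_i$ and $b_i$ be the multiplicities of $L_i$ in $M$ and
$N$, so that $h=\sum_ia_ib_i$.

By (2), the value of $T_1$ on an idempotent is a root of $X(X-1)\cdots(X-a)$. In a
local $\mathbb Q$-algebra such a root is an integer, determined by its residue. Thus
$T_1(e^{(i)}_{jj})=a_i$ and $T_1(1-e_i)=a-a_i$. The off-diagonal matrix units are
commutators, so $T_1$ vanishes on them. For $x\in I$ we have
$$T_1(x)=\sum_{i,j}T_1\bigl(e^{(i)}_{1j}\,x\,e^{(i)}_{j1}\bigr).$$
Consequently the sets $T_1(e_iIe_i)$ generate the algebra $B$. Since they lie in
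$\mathfrak m$, they also generate this ideal.

\begin{lm}
On the algebra $e_iAe_i$ we have $F_{a_i+1}(T_1)=0$ and $F_{b_i+1}(T_2)=0$.
\end{lm}

Proof. Evaluate $F_{a+1}(T_1)$ at elements $y_1,\ldots,y_{a_i+1}\in e_iAe_i$ and at
$a-a_i$ copies of $1-e_i$. A cycle containing arguments of both kinds contributes
zero. By (2) the result is
$$(a-a_i)!\,F_{a_i+1}(T_1)(y_1,\ldots,y_{a_i+1}).$$
This gives the first identity. The second one is obtained in the same way.

Put $r=a_ib_i+1$ and take $y_1,\ldots,y_r\in e_iIe_i$. Consider the linear function
$\sigma\mapsto(T_1)_{\sigma}(y_1,\ldots,y_r)$ on $K[S_r]$. The ideal $\mathfrak A_{a_i}$ is spanned
by the alternating sums over the cosets $\sigma S(D)$, where $|D|=a_i+1$. Cutting the
cycles of $\sigma$ at the points of $D$, we see that our function takes such a sum to
a multiple of a value of $F_{a_i+1}(T_1)$ on words in the $y_j$. So it vanishes on
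$\mathfrak A_{a_i}$. Since $-T_1=T_2$ on $e_iIe_i$, the sign computation of
Proposition 2.1 shows that it vanishes on $\mathfrak S_{b_i}$ too. By Lemma 2.2 it
is zero. Taking $\sigma=1$, we get
$$T_1(y_1)\cdots T_1(y_r)=0.$$
Every product of $h+1$ of our generators of $\mathfrak m$ contains, for some $i$, at
least $a_ib_i+1$ factors from $T_1(e_iIe_i)$. Hence $\mathfrak m^{h+1}=0$.

Finally, let $A=K[x]$. The direct sum map is then the multiplication of monic
polynomials. By Hensel's lemma the local ring of the fibre is
$\bigotimes_iC_1(a_i,b_i)$, with one factor for each root. In characteristic zero
the $h$-th power of the sum of the hyperplane classes of these Grassmannians is
not zero. Theorem 3 is proved.

\section{Proof of Theorem 4}

\subsection{Block triangular matrices}

We use a standard consequence of the Cayley--Hamilton theorem \cite{pro, df}.
Every word of length $\ell$ in generic $n\times n$ matrices is a sum of products $cv$,
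where $v$ is a possibly empty word of length less than $d(n)$, and $c$ is a
homogeneous invariant of degree $\ell-|v|$. Indeed, modulo the invariants of
positive degree the non-empty words span an algebra satisfying $x^n=0$, and one
argues by induction on $\ell$.

Take $x_1,\ldots,x_L\in\mathcal A$. Evaluation at their diagonal blocks defines a
homomorphism $\varphi$ from $\bigotimes_kJ_L(n_k)$ to the coefficient algebra. The trace
vanishes on $\mathcal A$, so $\varphi$ annihilates the image of $J_L(n)_+$. By Corollary 3.1
it vanishes in all degrees greater than $h=\sum_{k<l}n_kn_l$.

Each block of $x_1\cdots x_L$ is a sum of products
$$u_1y_1u_2\cdots y_{q-1}u_q.$$
Here $u_j$ is a possibly empty word in the $k_j$-th diagonal blocks,
$k_1<\cdots<k_q$, and each $y_j$ is an off-diagonal block. We have
$\sum_j|u_j|=L-q+1$. Rewrite every $u_j$ as above. In each resulting summand the
scalar coefficient is the value of $\varphi$ on a homogeneous element of degree at
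least
$$\sum_{j=1}^q\bigl(|u_j|-d(n_{k_j})+1\bigr)=L+1-\sum_{j=1}^qd(n_{k_j})>h.$$
Therefore $x_1\cdots x_L=0$. The two formulas for $L$ follow from the equality
$d(n_k)=n_k(n_k+1)/2$ for $n_k\leq 4$ and from the bound $d(n_k)\leq n_k^2$.

For sharpness we use Kuzmin's word \cite{kuz}. Take as coefficient algebra the
quotient of $K[z_1,\ldots,z_n]$ by the symmetric polynomials of positive degree.
Let $x=\diag(z_1,\ldots,z_n)$, and let $y$ be the upper triangular nilpotent Jordan
block. Every non-empty word in $x$ and $y$ has zero trace. The word
$$x^{n-1}y\,x^{n-2}y\cdots xy$$
has length $n(n+1)/2-1$. Its $(1,n)$-entry is $z_1^{n-1}z_2^{n-2}\cdots z_{n-1}$, which
belongs to the standard monomial basis of the coefficient algebra. The first
statement of Theorem 4 is proved.

\subsection{The Lagrangian Grassmannian}

Let $\tau$ be the involution of $J_m(n)$ induced by $x_j\mapsto -x_j^t$. Thus
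$$\tau(\tr(x_1\cdots x_k))=(-1)^k\tr(x_k\cdots x_1).$$

\begin{lm}
Suppose that, for every $m$, the algebra $J_m(n)$ is generated in degrees at most
$z$ as a module over a graded subalgebra fixed pointwise by $\tau$. Then
$d(n)\leq\max(z+1,\,2n-1)$.
\end{lm}

Proof. Write $\equiv$ for congruence modulo $J_m(n)_+^2$. Every homogeneous element $u$
of degree greater than $z$ is congruent to an element fixed by $\tau$. Hence
$u\equiv\tau(u)$.

Let $k\geq z+2$. Put $v=x_3\cdots x_k$ and $v'=x_k\cdots x_3$. Applying the last
congruence in degrees $k$ and $k-1$, we obtain
$$\tr(x_1x_2v)\equiv(-1)^k\tr(x_2x_1v'),\qquad\tr(yv')\equiv(-1)^{k-1}\tr(yv).$$
Substitute $y=x_2x_1$ in the second formula. This gives
$$\tr(x_1x_2v)\equiv-\tr(x_2x_1v).$$
Since the trace is invariant under rotation, interchanging any two neighbouring
letters changes the sign of the class of $\tr(x_1\cdots x_k)$. So
$k!\,\tr(x_1\cdots x_k)$ is congruent to the trace of the standard polynomial of
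degree $k$. For $k\geq 2n$ this polynomial vanishes by the Amitsur--Levitzki theorem.
Thus the traces of all words of length at least $\max(z+2,2n)$ are decomposable.
This proves the lemma.

The algebra $K[\mathfrak{sp}(2n)^m]^{Sp(2n)}$ is generated by traces of words. Its image
in $J_m(n)$ is therefore generated by the elements $\tr w+\tau(\tr w)$. Let $D_m$ be
the quotient of $J_m(n)$ by the ideal generated by these elements. Then $z(n)$ is
the largest of the top degrees of the algebras $D_m$.

The map $u\otimes v\mapsto u\,\tau(v)$ induces an epimorphism $C_m(n,n)\rightarrow D_m$. By
Theorem 1 we get $z(n)\leq n^2$. The algebra $D_1$ is the cohomology algebra of the
Lagrangian Grassmannian \cite{bor}, so $z(n)\geq n(n+1)/2$. In particular
$z(n)+1\geq 2n-1$, and Lemma 6.1 gives $d(n)\leq z(n)+1$. Theorem 4 is proved.

\begin{rem}
Let $n\geq 4$ be even, and embed $\mathfrak{gl}(n)$ in $\mathfrak{so}(2n)$ by
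$x\mapsto\diag(x,-x^t)$. The orthogonal transformation which interchanges the two
isotropic summands has determinant $1$ and induces $\tau$. So Lemma 6.1 applies to the
image of $K[\mathfrak{so}(2n)^m]^{SO(2n)}$ in $J_m(n)$. Since $d(n)\geq n(n+1)/2>2n-1$, for
some $m$ one needs a module generator of degree at least $n(n+1)/2-1$. This is
larger than $\dim G/P=n(n-1)/2$. Thus Corollary 3.1 does not extend to all
reductive groups. We do not know whether $z(n)=n(n+1)/2$ for all $n$.
\end{rem}

\end{document}
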